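\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\si}{si}

\begin{document}

\title[Comatroids over all finite fields]{The smallest class of $GF(q)$-representable matroids closed under direct sums and complements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A $GF(q)$-comatroid is a matroid that can be built from the empty matroid by direct sums and by complementation in projective geometries over $GF(q)$. Oxley and Singh introduced these analogues of cographs for $q=2$ and $q=3$ and found their forbidden flats. This paper shows that, for every prime power $q$, being a $GF(q)$-comatroid does not depend on a choice of representation, and it determines the forbidden flats and the forbidden induced minors. For $q\ge 3$, the forbidden flats of rank at least four are, up to complementation, the connected uniform matroids and the matroids obtained by $2$-summing lines with $q$ or $q+1$ points to a circuit. The argument also gives a computer-free proof of the binary theorem.
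\end{abstract}

\maketitle

\section{Introduction}

We use \cite{oxley} for matroid terminology. Matroids are simple unless they arise from a contraction, and $q$ always denotes a prime power.

Cographs are the graphs generated from a single vertex by disjoint unions and complements. They are exactly the graphs with no induced $4$-vertex path \cite{cls}. Oxley and Singh \cite{os} defined a matroid counterpart in which a projective geometry takes the place of a complete graph. Since representations over larger fields need not be unique, they worked only over $GF(2)$ and $GF(3)$. Their main theorems list the forbidden flats for these two fields. The purpose of this paper is to do the same for all finite fields.

A \textbf{complement} of a $GF(q)$-representable matroid $M$ is any matroid $PG(t-1,q)\backslash G$ where $PG(t-1,q)|G\cong M$. We write $M^c$ for a complement with $t=r(M)$, keeping in mind that it involves a choice of $G$. The class of \textbf{$GF(q)$-comatroids} is the smallest isomorphism-closed class of matroids that
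\begin{enumerate}[label=(\roman*)]
\item contains $U_{0,0}$;
\item contains the direct sum of any two of its members; and
\item contains every complement of each of its members.
\end{enumerate}
For $q\le 3$, this is the definition in \cite{os}. Our first result extends \cite[Theorem~1.1]{os}. It shows that membership of the class can be tested in any one representation.

\begin{theorem}\label{equiv}
Let $(G,R)$ be a partition of the points of $P=PG(t-1,q)$ into two possibly empty sets. Then $P|G$ is a $GF(q)$-comatroid if and only if $P$ has no flat $F$ of rank at least two such that both $G\cap F$ and $R\cap F$ are connected and span $F$.
\end{theorem}

We now describe the forbidden flats. For $q\ge 3$, a \textbf{$q$-necklace} is a matroid of rank at least three that is obtained from a circuit with at least three elements by choosing a possibly empty set of its elements and $2$-summing a copy of $U_{2,q}$ or $U_{2,q+1}$ across each of them.

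Two further matroids of rank three are needed when $q=5$. The $9$-element matroid $Y_9$ is the union of three $4$-point lines that meet pairwise in three distinct points, and all of its other lines have two points. It is represented over $GF(5)$ by the vectors $e_i$ and $e_i\pm 2e_{i+1}$ with $i$ in $\mathbb Z_3$. Indeed, three vectors $e_i\pm2e_{i+1}$, one for each $i$, have determinant $1\pm 8\ne 0$. The $10$-element matroid $Y_{10}$ consists of the intersection points of five lines of $PG(2,5)$, no three of which are concurrent. Among any three of these points, two are on one of the five lines. Thus $Y_{10}$ has five $4$-point lines, and all of its other lines have two points.

Write $P(M_1,M_2)$ for a parallel connection of $M_1$ and $M_2$. For $q\ge3$, let $\N_q$ consist of the $GF(q)$-representable matroids in the following list:
\begin{enumerate}[label=(\alph*)]
\item $U_{2,n}$ with $3\le n\le q-2$;
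\item $U_{r,n}$ with $n>r\ge 3$;
\item the $q$-necklaces;
\item when $q\in\{3,4\}$, the connected rank-$3$ matroids with at most $q(q+1)/2$ elements;
\item when $q\ge5$, the matroids $U_{2,a}\oplus_2U_{2,b}$ with $a,b\in\{q,q+1\}$, and the matroids $P(U_{2,a},U_{2,b})$ with $a,b\in\{q-1,q,q+1\}$; and
\item when $q=5$, the matroids $Y_9$ and $Y_{10}$.
\end{enumerate}
Let $\N_2$ consist of the circuits with at least six elements, the matroid $P(U_{3,4},U_{3,4})$, and the connected rank-$4$ binary matroids with at most seven elements other than $F_7^*$. The members of rank four are the six graphic matroids in \cite[Theorem~1.2]{os}.

A $GF(q)$-representable matroid is an \textbf{induced-restriction-minimal non-$GF(q)$-comatroid} if it is not a $GF(q)$-comatroid but each of its proper flats is. The following is our main result.

\begin{theorem}\label{main}
For every prime power $q$, the induced-restriction-minimal non-$GF(q)$-comatroids are exactly the matroids $N$ and $N^c$ with $N$ in $\N_q$. Consequently, if $M$ is $GF(q)$-representable and $M^c$ is its complement in any one embedding, then $M$ is a $GF(q)$-comatroid if and only if no flat of $M$ or of $M^c$ is isomorphic to a member of $\N_q$.
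\end{theorem}

The cases $q=2$ and $q=3$ are \cite[Theorems~1.2 and~1.3]{os}. We include them because our proof covers them independently. The proof of the binary case in \cite{os} relies on computer searches and on the classification of the internally $4$-connected binary matroids with no $M(K_{3,3})$-minor. Neither is needed here. The closest earlier result that we know for general $q$ is due to Mizell and Oxley \cite{mo}. They found the forbidden flats for targets, which are the matroids generated from $U_{0,0}$ by complementation alone.

Every $GF(q)$-representable uniform matroid $U_{r,n}$ with $n>r\ge3$ is a forbidden flat. Deciding which uniform matroids are $GF(q)$-representable is the subject of the MDS conjecture, on which our results do not depend. Ball \cite{ball} proved that conjecture for prime $q$, and a proof for even $q$ appears in a recent preprint of Chen and Huang \cite{ch}. By a theorem of Bush \cite{bush}, if $r\ge q$ and $U_{r,n}$ is $GF(q)$-representable, then $n\le r+1$. Hence, for $q\ge3$, the members of $\N_q$ of rank at least $\max\{q,4\}$ are all $q$-necklaces.

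An \textbf{induced minor} of a matroid is obtained by repeatedly restricting to flats and taking simplified contractions. The next result extends \cite[Corollaries~1.4 and~1.5]{os} to all $q$.

\begin{corollary}\label{minors}
The class of $GF(q)$-comatroids is closed under induced minors. The induced-minor-minimal $GF(q)$-representable matroids outside this class are
\begin{enumerate}[label=(\roman*)]
\item the matroids $N^c$ with $N$ in $\N_q$; and
\item the members of $\N_q$ of rank at most three, or of rank four when $q=2$, except that, when $q\ge5$, the $q$-necklaces and the matroids $U_{3,n}$ with $n<q$ are omitted.
\end{enumerate}
\end{corollary}

Section~\ref{prelim} proves Theorem~\ref{equiv}. Section~\ref{hyp} contains the key step: apart from small ranks, either a minimal non-comatroid or its complement has no connected hyperplane. Sections~\ref{bin} and~\ref{nonbin} complete the classification for $q=2$ and for $q\ge3$, respectively. Theorem~\ref{main} and Corollary~\ref{minors} are proved at the end of Section~\ref{nonbin}.

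\section{Preliminaries}\label{prelim}

From now on, $P=PG(r-1,q)$, and $(G,R)$ is a coloring of the points of $P$ in green and red. A set of points is \textbf{connected} if the restriction of $P$ to it is connected. We write $\spn X$ for the closure of $X$ in $P$, and we put $\theta_k=(q^k-1)/(q-1)$. Unless another matroid is named, flats, lines, planes, and hyperplanes are those of $P$.

A flat $F$ of rank at least two is \textbf{green} if $G\cap F$ is connected and spans $F$. Equivalently, some connected set of green points spans $F$. \textbf{Red} flats are defined in the same way, and a flat that is both green and red is \textbf{mixed}. Thus a line is green exactly when it has at least three green points. Every statement about the two colors will also be used with the colors interchanged.

\begin{lemma}\label{split}
Let $F$ be a flat of rank $k\ge2$.
\begin{enumerate}[label=(\roman*)]
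\item $F$ is not green if and only if $G\cap F\subseteq X\cup Y$ for some disjoint non-empty flats $X$ and $Y$ of $F$ with $r(X)+r(Y)=k$. In that case, $|G\cap F|\le\theta_{k-1}+1$, and each green flat in $F$ is contained in $X$ or in $Y$.
\item Suppose that $F$ is not green but has a green hyperplane $F'$. Then $F-F'$ has at most one green point, and $F$ has no other green hyperplane.
\item If $q\ge4$, or if $q=3$ and $k\ge3$, or if $q=2$ and $k\ge4$, then $F$ is green or red.
\end{enumerate}
\end{lemma}

\begin{proof}
Disjoint flats of $P$ are skew, and a non-spanning subset of $F$ lies in a hyperplane of $F$. Since $\theta_j+\theta_{k-j}\le\theta_{k-1}+1$ for $1\le j<k$, this gives (i). In (ii), one of $X$ and $Y$ must be $F'$, and then the other is a point.

Suppose that $F$ is neither green nor red. Then $q\theta_{k-1}+1\le2\theta_{k-1}+2$, so $(q-2)\theta_{k-1}\le1$. This proves (iii) for $q\ge3$. Let $q=2$ and $k\ge4$. Two hyperplanes of $F$ miss at least four points of $F$. Hence, for one of the colors, both flats in (i) have rank at least two. Then $|F|\le2^{k-1}+(2^{k-2}+2)<2^k-1$, a contradiction.
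\end{proof}

The next lemma replaces unique representability. Its proof shows that the Tutte polynomial of $M$ determines that of $M^c$. Counting of this kind goes back to Brylawski's intersection theory \cite{bry}.

\begin{lemma}\label{invariance}
Let $(G,R)$ and $(G',R')$ be colorings of $P$ with $P|G\cong P|G'$. Then $R$ is connected and spanning if and only if $R'$ is.
\end{lemma}

\begin{proof}
For a set $X$ of points, let $n_X(i,j)$ be the number of $j$-element subsets of $X$ of rank $i$. Counting the pairs consisting of a $j$-element subset of $X$ and a rank-$k$ flat containing it, we get
\[
\sum_{F:\ r(F)=k}\binom{|F\cap X|}{j}=\sum_{i=0}^k n_X(i,j)\genfrac{[}{]}{0pt}{}{r-i}{k-i}_q .
\]
For fixed $k$, the left-hand sides for all $j$ determine, and are determined by, the multiset of the numbers $|F\cap X|$ with $r(F)=k$. These multisets are therefore the same for $G$ and $G'$, and so are the same for $R$ and $R'$. The coefficient of $n_X(k,j)$ on the right is one. Thus, by induction on $k$, we have $n_R(k,j)=n_{R'}(k,j)$ for all $k$ and $j$. In particular, $R$ and $R'$ have the same size and rank. Crapo \cite{crapo} proved that a matroid $N$ with at least two elements is connected if and only if $\sum_{Z\subseteq E(N)}(-1)^{|Z|}r(Z)\neq0$. The lemma follows.
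\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
The green flats are the spans of the connected flats $X$ of $P|G$ of rank at least two. By Lemma~\ref{invariance}, whether $\spn X$ is red depends only on the matroid $P|X$. Hence the existence of a mixed flat depends only on the matroid $P|G$. Let $\mathcal C$ be the class of $GF(q)$-representable matroids for which there is no mixed flat. This class contains $U_{0,0}$, and it is closed under complements by the symmetry between the colors. A connected flat of a direct sum lies in one summand, so a direct sum is in $\mathcal C$ if and only if both summands are. Thus every $GF(q)$-comatroid is in $\mathcal C$.

We prove the converse by induction on rank. Take $M$ in $\mathcal C$. Since $U_{1,1}$ is a complement of $U_{0,0}$, we may suppose that $r(M)\ge2$. If $M$ is disconnected, then we apply the induction hypothesis to its components. If $M$ is connected, then its span is not red. Hence $M^c$ is a member of $\mathcal C$ that is disconnected or has rank less than $r(M)$. In both cases, we already know that $M^c$ is a $GF(q)$-comatroid. Therefore so is its complement $M$.
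\end{proof}

Call the coloring $(G,R)$ \textbf{critical} if $P$ is mixed but no proper flat is. By Theorem~\ref{equiv}, when $G$ spans $P$, the matroid $P|G$ is an induced-restriction-minimal non-$GF(q)$-comatroid if and only if $(G,R)$ is critical.

For $q\le3$, the next result is in \cite{os}, and the same idea works in general.

\begin{proposition}\label{contract}
The class of $GF(q)$-comatroids is closed under induced minors.
\end{proposition}

\begin{proof}
Closure under restriction to flats follows from Theorem~\ref{equiv}. Let $M=P|G$ be a $GF(q)$-comatroid and take $e$ in $G$. The points of the quotient geometry $P/e$ are the lines through $e$. Color such a point green if the line has a green point other than $e$, and red otherwise. The green points then represent $\si(M/e)$. Suppose that $F/e$ is mixed, where $F$ is a flat containing $e$.

Any two lines that give red points of $F/e$ together contain a red $4$-circuit, so they span a red plane. These planes all contain $e$, and together they span $F$. By Lemma~\ref{split}(i), $F$ is red, so it is not green. Now $G\cap F$ spans $F$, and so it is disconnected. It becomes connected when $e$ is contracted. Hence $e$ is a coloop of $P|(G\cap F)$, and $(G\cap F)-e$ spans a hyperplane $H$ of $F$ avoiding $e$. The natural isomorphism from $H$ to $F/e$ preserves colors. Thus $H$ is mixed, a contradiction.
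\end{proof}

\section{Connected hyperplanes}\label{hyp}

We say that $P$ is \textbf{large} if $q\ge3$ and $r\ge4$, or if $q=2$ and $r\ge5$. By Lemma~\ref{split}(iii), in a critical coloring of a large geometry, each hyperplane has exactly one color. Most of this section is devoted to the following theorem.

\begin{theorem}\label{key}
In a critical coloring of a large projective geometry, all hyperplanes have the same color.
\end{theorem}

We begin with a way of producing green flats. Let $x$ be a point of either color. A flat $F$ of rank at least two is \textbf{$x$-good} if $x\in F$, and $(G\cap F)\cup x$ is connected and spans $F$. Every green flat containing $x$ is $x$-good.

\begin{lemma}\label{glue}
Let $F$ be an $x$-good flat. Let $S$ be a subset of $G-F$ such that $\spn S\cap F=\{x\}$ and $S\cup x$ is a circuit. Then $\spn{F\cup S}$ is a green flat of rank $r(F)+|S|-1$.
\end{lemma}

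\begin{proof}
The sets $(G\cap F)\cup x$ and $S\cup x$ are connected, and each has at least three points. Their spans meet only in $x$. Thus $(G\cap F)\cup S$ is their parallel connection if $x$ is green, and is their $2$-sum if $x$ is red. In each case, it is connected and has the stated rank.
\end{proof}

\begin{lemma}\label{good}
Let $H$ be a flat that is not red, where $r(H)\ge3$, and $r(H)\ge5$ if $q=2$. For each $x$ in $H$, all but at most one of the hyperplanes of $H$ through $x$ are $x$-good.
\end{lemma}

\begin{proof}
Unless $q=3$ and $r(H)=3$, parts (ii) and (iii) of Lemma~\ref{split} show that all but at most one of the hyperplanes of $H$ are green. In the remaining case, $R\cap H\subseteq L\cup p$ for a line $L$ and a point $p$ not on $L$. A line through $x$ is $x$-good unless it has two red points other than $x$. If $x\in L$, then such a line must be $L$. If $x\notin L$, then $x\ne p$ and the line must be $\spn{x,p}$.
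\end{proof}

In $PG(2,2)$, the complement of a line is a $4$-circuit, while the complement of a basis is the union of a line and a point. Hence \emph{a binary plane is green if and only if its red points lie on a line}. We shall use this fact repeatedly.

\begin{lemma}\label{solid}
Let $q=2$, and let $H$ be a rank-$4$ flat that is not red.
\begin{enumerate}[label=(\roman*)]
\item For each $x$ in $H$, some plane of $H$ is $x$-good.
\item $H$ has at least seven green planes, and it has at least eight if it has no red plane.
\item Each plane of $H$ misses at least three green points of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{split}(i), there are two cases. First suppose that $R\cap H$ lies in the union of two disjoint lines. Six of the fifteen planes of $H$ contain one of these lines. Each of the other nine has at most two red points and so is green. As $x$ is in seven planes of $H$, both (i) and (ii) hold.

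Now suppose that $R\cap H\subseteq\Pi\cup p$ for a plane $\Pi$ and a point $p$ not in $\Pi$. The seven planes of $H$ other than $\Pi$ that avoid $p$ are green. If $x\ne p$, then at least three of them contain $x$. If $x=p$, then every plane of $H$ through $x$ is $x$-good. If $H$ has only seven green planes, then none passes through $p$, so each line of $\Pi$ has at least two red points. Then $\Pi$ has at most one green point and is red. Again (i) and (ii) hold.

In both cases, at most five of the eight points of $H$ outside a given plane of $H$ are red. This proves (iii).
\end{proof}

The proof of Theorem~\ref{key} is divided between the next two lemmas. The count of pairs of hyperplanes in the first of these is taken from \cite[Theorem~4.7]{os}; it was also used in \cite{mo}.

\begin{lemma}\label{generic}
Theorem~\ref{key} holds when $(q,r)\ne(2,5)$.
\end{lemma}

\begin{proof}
Let $g$ and $h$ be the numbers of green and red hyperplanes, and assume that both are positive.

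\begin{sublemma}\label{pencil}
Some line with at least two green points lies in at least $q$ green hyperplanes. Moreover, $g\ge q+1$.
\end{sublemma}

Take a green hyperplane $H$. As $P$ is green, there are distinct green points $a$ and $b$ outside $H$. Let $\spn{a,b}$ meet $H$ in $x$. By Lemma~\ref{good}, at least $\theta_{r-2}-1\ge q$ hyperplanes $F$ of $H$ are $x$-good. By Lemma~\ref{glue}, the corresponding flats $\spn{F\cup\{a,b\}}$ are green hyperplanes. They differ from each other and from $H$. This proves \ref{pencil}. By symmetry, $h\ge q+1$.

Suppose first that $(q,r)\ne(3,4)$. Then every flat of rank $r-2$ has exactly one color. Assign each pair consisting of a green hyperplane and a red hyperplane to the member of the pair whose color differs from that of their intersection. By Lemma~\ref{split}(ii), a hyperplane contains at most one rank-$(r-2)$ flat of the opposite color, and that flat lies in $q$ other hyperplanes. Hence $gh\le q(g+h)$, that is, $(g-q)(h-q)\le q^2$. But $g-q$ and $h-q$ are positive integers with sum $\theta_r-2q$, so their product is at least
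\[
\theta_r-2q-1\ge q^3+q^2-q>q^2,
\]
a contradiction.

We are left with $P=PG(3,3)$, which has $40$ points and $40$ planes. The red points of a green plane lie in the union of a line and a point. Thus a green plane has at least eight green points, and it has at least nine if it contains a line with four green points.

\begin{sublemma}\label{eighteen}
$|G|\ge18$ and $|R|\ge18$.
\end{sublemma}

The line given by \ref{pencil} lies in three green planes. According as it has two, three, or four green points, $|G|$ is at least $2+3\cdot6$, $3+3\cdot5$, or $4+3\cdot5$. By symmetry, \ref{eighteen} holds.

Call a plane \emph{tight} if it has exactly five points of one color. These five points then consist of a whole line and one more point.

\begin{sublemma}\label{tight}
At most four planes are not tight.
\end{sublemma}

Two points lie in exactly four planes. Summing over all planes $\Pi$ and using \ref{eighteen}, we get
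\[
\sum_\Pi|G\cap\Pi|\,|R\cap\Pi|=4|G||R|\ge4\cdot18\cdot22=40\cdot40-16.
\]
A tight plane contributes $40$ to this sum, and any other plane contributes at most $36$. Hence \ref{tight} holds.

Let $L$ be a line all of whose points have the same color, say red. A green plane through $L$ has at most one red point off $L$. If three of the four planes through $L$ were green, we would have $|R|\le13+3$, contrary to \ref{eighteen}. So at least two planes through $L$ are red. Each of these has at least nine red points and so is not tight. By \ref{tight}, there are therefore at most $\binom42=6$ monochromatic lines, each lying in at most two tight planes. As every tight plane contains a monochromatic line, there are at most twelve tight planes. This contradicts \ref{tight}.
\end{proof}

The remaining case is the one for which a computer was used in \cite{os}.

\begin{lemma}\label{twofive}
Theorem~\ref{key} holds when $(q,r)=(2,5)$.
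\end{lemma}

\begin{proof}
Assume that both colors occur among the $31$ hyperplanes. Each plane lies in exactly three hyperplanes.

\begin{sublemma}\label{onered}
A green plane lies in at most one red hyperplane. There are at least eight green hyperplanes.
\end{sublemma}

Suppose that a green plane lies in two red hyperplanes, and let $H$ be the third hyperplane containing it. By Lemma~\ref{split}(ii), at most two green points lie outside $H$. By Lemma~\ref{solid}(iii), no hyperplane other than $H$ is green. So $H$ is green. As $P$ is green, there are two green points outside $H$. By Lemmas~\ref{solid}(i) and~\ref{glue}, they lie in a green hyperplane, a contradiction. This proves the first assertion. It follows that each green plane of a green hyperplane lies in a second green hyperplane. Now Lemma~\ref{solid}(ii) completes the proof of \ref{onered}.

If no hyperplane contains a plane of the opposite color, then Lemma~\ref{solid}(ii) gives at least $1+2\cdot8=17$ hyperplanes of each color, which is impossible. By symmetry, we may therefore assume that a red hyperplane $H_0$ contains a green plane $F$. By \ref{onered}, the other two hyperplanes $H_1$ and $H_2$ through $F$ are green. By Lemma~\ref{split}(ii), there is a point $p$ of $H_0-F$ such that all the other points of $H_0-F$ are red.

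Identify points with non-zero vectors. The set $Q=H_1-F$ is an affine space with eight points, and $H_2-F=Q+p$. Put
\[
A=\{u\in Q:u\in G\}\quad\text{and}\quad B=\{u\in Q:u+p\in G\}.
\]
By Lemma~\ref{solid}(iii), $|A|\ge3$ and $|B|\ge3$. Each of the fourteen affine planes $c$ of $Q$ is a coset of $\ell\cup\{0\}$ for some line $\ell$ of $F$. Write $\bar c=Q-c$. The hyperplanes of $P$ that do not contain $F$ are the $28$ sets
\begin{align*}
K_c^+&=\ell\cup c\cup(c+p)\cup\{p\}\cup(\ell+p),\\
K_c^-&=\ell\cup c\cup(\bar c+p)\cup((F-\ell)+p).
\end{align*}
Call $c$ \emph{heavy} if $K_c^-$ is green.

\begin{sublemma}\label{heavy}
If $c$ is heavy, then $|A\cap c|+|B\cap\bar c|\ge7$, and $\bar c$ is not heavy.
\end{sublemma}

The set $(F-\ell)+p$ is a red $4$-circuit. It spans a red plane that lies in both $K_c^-$ and $K_{\bar c}^-$. Thus \ref{heavy} follows from Lemma~\ref{split}(ii) and \ref{onered}, each with the colors interchanged.

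\begin{sublemma}\label{seven}
$|A\cup B|\ge7$.
\end{sublemma}

By \ref{heavy}, we may assume that no affine plane is heavy. Then, by \ref{onered}, at least six of the hyperplanes $K_c^+$ are green. If $u\in c-(A\cup B)$, then $\{u,u+p\}\cup(\ell+p)$ is a red $5$-circuit, so $K_c^+$ is red. Hence $A\cup B$ contains at least six affine planes. Only three affine planes of $Q$ avoid two given points, so \ref{seven} holds.

Choose a line $\ell_0$ of $F$ containing $R\cap F$. The two cosets $Q_0$ and $Q_1$ of $\ell_0\cup\{0\}$ in $Q$ will be called \emph{layers}. A \emph{pair of direction $z$} is a set $s=\{u,u+z\}$ with $u\in Q$ and $z\in\ell_0$. Its complement $\bar s$ in its layer is a pair of the same direction. If $s\subseteq Q_0$ and $t\subseteq Q_1$ are pairs of direction $z$, then $c=s\cup t$ is an affine plane, and $\bar c=\bar s\cup\bar t$.

\begin{sublemma}\label{force}
For such a plane $c$, suppose that $A\cap c$ and $B\cap\bar c$ each have at least two points, and that one of these sets contains a pair of direction $z$. Then $c$ is heavy.
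\end{sublemma}

The line associated with $c$ is $\ell=\{z,v,w\}$, where $v$ and $w$ are not in $\ell_0$ and so are green. There are distinct green points $a_1,a_2$ in $c$ and $b_1,b_2$ in $\bar c+p$ such that one of $a_1+a_2$ and $b_1+b_2$ is $z$. The other sum is also in $\ell$. If it is $v$, then $\{a_1,a_2,b_1,b_2,w\}$ is a $5$-circuit, and similarly if it is $w$. If it is $z$, then $\{a_1,a_2,b_1,b_2,v,w\}$ is a copy of $M(K_{2,3})$. In each case, a connected green set spans $K_c^-$. Thus \ref{force} holds.

A layer \emph{divides} in direction $z$ if it contains a pair $s$ of direction $z$ with $s\subseteq A$ and $\bar s\subseteq B$. A layer is \emph{rich} in direction $z$ if $|A\cap t|+|B\cap\bar t|\ge3$ for both of its pairs $t$ of direction $z$.

\begin{sublemma}\label{rich}
If one layer divides in direction $z$, then the other layer is rich in direction $z$ and in no other direction.
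\end{sublemma}

Say $Q_0=s\cup\bar s$, where $s$ has direction $z$, $s\subseteq A$, and $\bar s\subseteq B$. By \ref{force}, $s\cup t$ is heavy for both pairs $t$ of direction $z$ in $Q_1$. So, by \ref{heavy}, $Q_1$ is rich in direction $z$. Suppose that it is rich in another direction $z'$. Each pair of direction $z'$ in $Q_0$ meets both $s$ and $\bar s$, and so meets both $A$ and $B$. By \ref{force}, every union of a pair of direction $z'$ in $Q_0$ and a pair of direction $z'$ in $Q_1$ is then heavy. Two of these unions are complementary, contradicting \ref{heavy}. Hence \ref{rich} holds.

\begin{sublemma}\label{nodivide}
Neither layer divides in any direction.
\end{sublemma}

Suppose that $Q_0$ divides. By \ref{rich}, $Q_1$ is rich in exactly one direction. In particular, $|Q_1-A|+|Q_1-B|\le2$. If this sum is at most one, or if $Q_1-A=Q_1-B$, then $Q_1$ is rich in all three directions. If one of $Q_1-A$ and $Q_1-B$ is a pair, then $Q_1$ is rich in the two directions other than that of this pair. Therefore $Q_1-A=\{\alpha\}$ and $Q_1-B=\{\beta\}$ with $\alpha\ne\beta$. But then $Q_1$ divides in both directions other than $\alpha+\beta$. Applying \ref{rich} to each of these directions gives a contradiction. By the symmetry between the layers, \ref{nodivide} holds.

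By \ref{seven}, we may assume that $Q_0\subseteq A\cup B$. If $A$ and $B$ each had at least two points in $Q_0$, then $Q_0$ would divide. The statements \ref{heavy} and \ref{force} are symmetric under interchanging $(A,c)$ with $(B,\bar c)$, so we may assume that $|B\cap Q_0|\le1$. Then $B\cap Q_1$ contains a pair $\bar t$. As $|A\cap Q_0|\ge3$, the set $A\cap Q_0$ contains a pair $s$ of the same direction. By \ref{force}, $s\cup t$ is heavy. Since $|B\cap\bar s|\le1$, it follows from \ref{heavy} that $t\subseteq A$. Thus $Q_1$ divides, contradicting \ref{nodivide}.
\end{proof}

Lemmas~\ref{generic} and~\ref{twofive} prove Theorem~\ref{key}. We next pass from hyperplanes to smaller flats. The device used here comes from Seymour's proof of the Kelmans--Seymour theorem on connected hyperplanes, as adapted in \cite[Section~3]{os}.

Suppose that $P$ is green, and let $A$ be maximal among the proper green flats. A \textbf{link} of $A$ is a minimal subset $S$ of $G-A$ such that $\spn S$ meets $A$.

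\begin{lemma}\label{link}
The flat $A$ has a link. For every link $S$ of $A$, the set $\spn S\cap A$ consists of a single point $x$, the set $S\cup x$ is a circuit, $A\cup S$ spans $P$, and $|S|=r-r(A)+1$.
\end{lemma}

\begin{proof}
As $G$ is connected and spanning, $\spn{G-A}$ meets $A$. So links exist. Let $S$ be a link. By minimality, $S$ is independent and, for each $s$ in $S$, the hyperplane $\spn{S-s}$ of $\spn S$ avoids $A$. Thus $\spn S\cap A$ is a point $x$, and $S\cup x$ is a circuit. By Lemma~\ref{glue}, $\spn{A\cup S}$ is a green flat of rank $r(A)+|S|-1$. By the maximality of $A$, this flat is $P$.
\end{proof}

\begin{theorem}\label{sparse}
In a critical coloring of a large projective geometry, the colors can be named so that every proper green flat has rank two if $q\ge3$, and has rank at most three if $q=2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{key}, we may assume that no hyperplane is green. If the conclusion fails, then there is a maximal proper green flat $A$ with $r(A)\ge3$, and with $r(A)\ge4$ if $q=2$. Take $S$ and $x$ as in Lemma~\ref{link}. Since $A$ is not red, Lemma~\ref{good} or Lemma~\ref{solid}(i) gives an $x$-good hyperplane $F$ of $A$. By Lemma~\ref{glue}, $\spn{F\cup S}$ is a green hyperplane of $P$, a contradiction.
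\end{proof}

\section{Induced-restriction-minimal non-$GF(2)$-comatroids}\label{bin}

With Theorem~\ref{sparse} available, the binary classification is short.

\begin{proposition}\label{binary}
A coloring $(G,R)$ of $P=PG(r-1,2)$ is critical if and only if $P|G$ or $P|R$ is a rank-$r$ member of $\N_2$.
\end{proposition}

\begin{proof}
A mixed flat of rank $k$ has at least $2(k+1)$ points, so $k\ge4$. Let $r=4$, and name the colors so that $|G|\le7$. Then $|R|\ge8$. By Lemma~\ref{split}(i), $P$ is red unless $R$ is the union of a plane and a point, in which case $P|G$ is $AG(3,2)\backslash e\cong F_7^*$. By Lemma~\ref{invariance}, $P$ is not red whenever $P|G\cong F_7^*$. This settles the case $r\le4$.

Let $r\ge5$. If $G$ is spanning and $P|G$ is a circuit or $P(U_{3,4},U_{3,4})$, then $P$ is green, and every proper green flat has rank at most three. So no proper flat is mixed. By Lemma~\ref{split}(iii), all hyperplanes are red. Hence $P$ is red by Lemma~\ref{split}(ii), and the coloring is critical.

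Conversely, take a critical coloring and name the colors as in Theorem~\ref{sparse}. If there is no proper green flat, then every green circuit is spanning. Thus $P|G$ is a connected binary uniform matroid, and so is a circuit. Otherwise, let $A$ be a maximal proper green flat, and take $S$ and $x$ as in Lemma~\ref{link}. Then $|S|=r-r(A)+1\ge3$. Write $\sum T$ for the sum of the vectors in a set $T$, so that $\sum S=x$.

\begin{sublemma}\label{nothingelse}
$G-A=S$.
\end{sublemma}

Suppose that $y\in G-(A\cup S)$. As $A\cup S$ spans $P$, there are $u$ in $A\cup\{0\}$ and $T\subseteq S$ such that
\[
y=u+\textstyle\sum T=(u+x)+\sum(S-T).
\]
If $u\ne0$, then $T\cup y$ contains a link, so $|T|\ge|S|-1$. Likewise, if $u\ne x$, then $|S-T|\ge|S|-1$. These two inequalities cannot both hold since $|S|\ge3$. After possibly interchanging $T$ and $S-T$, we therefore have $u=x$. Then $|S-T|\le1$ and $y=\sum(S-T)$. So $y$ is zero or is in $S$. This contradiction proves \ref{nothingelse}.

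If $r(A)=2$, then $x$ is green, and the circuit $S\cup x$ spans a green hyperplane. Hence $r(A)=3$. The point $x$ is not the sum of two green points $a$ and $b$ of $A$, as otherwise the circuit $S\cup\{a,b\}$ would span a green hyperplane. Let $\ell$ be a line of $A$ containing $R\cap A$. Each point of $\ell$ is the sum of two points of $A-\ell$, so $x\in A-\ell$. For $z$ in $\ell$, we have $x=z+(x+z)$, and $x+z$ is green; so $z$ is red. Thus $P|G$ is the parallel connection of the $4$-circuit $A-\ell$ and the circuit $S\cup x$. The second of these spans a green flat of rank $r-2$. Therefore $r=5$ and $P|G\cong P(U_{3,4},U_{3,4})$.
\end{proof}

\section{Induced-restriction-minimal non-$GF(q)$-comatroids for $q\ge3$}\label{nonbin}

A green line that is not mixed has at most two red points. We combine this observation with Theorem~\ref{sparse} to deal with ranks exceeding three, and then we turn to planes.

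\begin{proposition}\label{high}
Let $q\ge3$ and $r\ge4$. A coloring $(G,R)$ of $P$ is critical if and only if $P|G$ or $P|R$ is a rank-$r$ member of $\N_q$.
\end{proposition}

\begin{proof}
Suppose that $P|G$ is a rank-$r$ member of $\N_q$. Then it is connected, and it is uniform or is a $q$-necklace. The only non-spanning circuits of a $q$-necklace are triangles within the lines that were $2$-summed on. These lines are disjoint, and each retains $q-1$ or $q$ points. Thus every proper green flat is a line with at most two red points, and no proper flat is mixed. By Lemma~\ref{split}(iii) and (ii), all hyperplanes are red and so $P$ is red. Hence the coloring is critical.

Conversely, take a critical coloring. By Theorem~\ref{sparse}, we may assume that every proper green flat is a line. If there is no green line, then all green circuits are spanning, so $P|G\cong U_{r,n}$ for some $n>r$. We may therefore assume that there is a green line.

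\begin{sublemma}\label{bead}
For each green line $L$, the set $G-L$ spans a hyperplane that meets $L$ in a single red point.
\end{sublemma}

By Lemma~\ref{link}, $L$ has a link, and each link $S$ of $L$ is an independent set of size $r-1$. The point $x$ of $\spn S\cap L$ is red, as otherwise the circuit $S\cup x$ would span a green hyperplane. It thus suffices to show that $G-L$ contains no basis $B$ of $P$. Suppose that it does. For each $b$ in $B$, the hyperplane $\spn{B-b}$ meets $L$. Hence $B-b$ contains a link, and so is a link. This gives a red point $x_b$ of $L$ whose fundamental circuit with respect to $B$ is $(B-b)\cup x_b$. The points $x_b$ are therefore distinct, so $L$ has at least $r$ red points. This contradiction proves \ref{bead}.

Fix a green line $F_0$, let $H=\spn{G-F_0}$, and let $x_0$ be the red point of $H\cap F_0$. Let $F_1,\dots,F_m$ be the spans of the components of $P|(G-F_0)$. Each is a point or a green line, and $H$ is their direct sum. As $r(H)\ge3$, we have $m\ge2$. Write a vector representing $x_0$ as $v_1+\dots+v_m$, where $v_i$ is in the subspace corresponding to $F_i$. If $v_i=0$, then $F_i$ is skew to the span of all the other flats $F_j$, including $F_0$; this contradicts the connectivity of $G$. So each $v_i$ represents a point $x_i$ of $F_i$, and $\{x_0,x_1,\dots,x_m\}$ is a circuit.

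If $F_i$ is a line, then $x_i\in\spn{G-F_i}$. By \ref{bead}, $x_i$ is red and is the only point of $F_i$ in $\spn{G-F_i}$. Moreover, $(G\cap F_i)\cup x_i$ has $q$ or $q+1$ points. Hence $P|G$ is obtained from the circuit $\{x_0,\dots,x_m\}$ by $2$-summing $U_{2,q}$ or $U_{2,q+1}$ across each $x_i$ for which $F_i$ is a line. Thus it is a $q$-necklace.
\end{proof}

For planes, the main task is to understand colorings with several green lines.

\begin{lemma}\label{sporadic}
Let $q\ge5$, and let $(G,R)$ be a coloring of $PG(2,q)$ with $|G|<|R|$ and with no mixed line. Suppose that there are at least two green lines, but that no two green lines cover $G$. Then $q=5$, and $P|G$ is isomorphic to $Y_9$ or $Y_{10}$.
\end{lemma}

\begin{proof}
Put $n=|G|$ and $\theta=q^2+q+1$. Summing over all lines $L$ gives
\begin{equation}\label{pairs}
\sum_L|G\cap L|\,|R\cap L|=n(\theta-n),
\end{equation}
and each term on the left is at most $2(q-1)$.

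\begin{sublemma}\label{transversal}
Let $L_1$ and $L_2$ be distinct green lines meeting in $w$, and let $\rho$ be the number of red points of $(L_1\cup L_2)-w$. Then $\rho\le4$, and each green point $y$ outside $L_1\cup L_2$ is on at least $q-\rho$ green lines that avoid $w$.
\end{sublemma}

The $q$ lines through $y$ that avoid $w$ partition $(L_1\cup L_2)-w$ into pairs. At least $q-\rho$ of these pairs consist of green points, and the corresponding lines are green. This proves \ref{transversal}.

Suppose that $q\ge7$. By \ref{transversal}, there are at least five green lines. Hence $n\ge5(q-1)-\binom52=5q-15$. As $n<\theta/2$, it follows that
\[
n(\theta-n)\ge(5q-15)(q^2-4q+16)>\tfrac{10}{3}(q-1)\cdot\tfrac35\theta=2(q-1)\theta.
\]
Here we have used that $q\ge7$ and that $2q^2-23q+77>0$. This contradicts (\ref{pairs}). Therefore $q=5$ and $n\le15$.

\begin{sublemma}\label{ten}
$n\le10$.
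\end{sublemma}

No line has three points of each color. Call a line \emph{odd} if it has five points of one color and one of the other. Let $a$ be the number of monochromatic lines and $b$ be the number of odd lines. By (\ref{pairs}),
\[
8a+3b=248-n(31-n).
\]
Assume that $11\le n\le15$. Then the right-hand side is $28$, $20$, $14$, $10$, or $8$, so $b\in\{0,2,4\}$. Let $E$ be whichever of $G$ and $R$ has even size. Then $|E|\ge12$. For a point $y$, the sum of $|E\cap L|$ over the lines $L$ through $y$ is $|E|+5$ if $y\in E$, and is $|E|$ otherwise. Thus $E$ is the set of points that are on an odd number of odd lines. If $b\le2$, then $|E|\le10$. Hence $b=4$.

If the four odd lines are not concurrent, then one of them meets the other three in three distinct points. That line has exactly three points in $E$, so it is mixed. Thus the odd lines have a common point $w$, and $|E|=20$. Then $E=R$, and $G$ is the union of the other two lines through $w$. This contradicts our hypothesis and proves \ref{ten}.

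\begin{sublemma}\label{four}
Each green line has exactly four green points, and any two green lines meet in a green point.
\end{sublemma}

In the notation of \ref{transversal}, it suffices to show that $\rho=4$. Suppose that $\rho\le3$. If $w$ is red, then $\rho\le2$. So, whatever the color of $w$, there are at least eight green points in $L_1\cup L_2$. There is a green point $y$ outside $L_1\cup L_2$, and it is on at least two green lines. Each of these has a green point outside $L_1\cup L_2\cup y$. Thus $n\ge11$, contrary to \ref{ten}. Hence \ref{four} holds.

By \ref{transversal}, there are three non-concurrent green lines $L_1$, $L_2$, and $L_3$. By \ref{four}, their union has exactly nine green points. Any other line meets this union in at most three points. So, if $n=9$, then there is no other green line, and $P|G\cong Y_9$.

Let $n=10$, and let $y$ be the remaining green point. By \ref{transversal}, there is a green line $L_4$ through $y$. The other five lines through $y$ cover the six green points not on $L_4$. So one of them, $L_5$, is green. Each of $L_4$ and $L_5$ has three green points besides $y$, so it meets $L_1$, $L_2$, and $L_3$ in three distinct points. Hence no three of $L_1,\dots,L_5$ are concurrent. Their ten intersection points are green, so $P|G\cong Y_{10}$.
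\end{proof}

\begin{proposition}\label{low}
Let $q\ge3$ and $r\le3$. A coloring $(G,R)$ of $P$ is critical if and only if $P|G$ or $P|R$ is a rank-$r$ member of $\N_q$.
\end{proposition}

\begin{proof}
A line is mixed exactly when it has between three and $q-2$ green points. So we may assume that $r=3$.

A rank-$3$ uniform restriction of $P$ has at most $q+2$ elements, as does a rank-$3$ $q$-necklace. The matroids in (e) and (f) have at most $2q+1$ elements. Hence every rank-$3$ member of $\N_q$ is connected and has at most $q(q+1)/2$ elements. If $P|G$ is such a matroid, then $|R|>q+2$, so $P$ is mixed by Lemma~\ref{split}(i). When $q\le4$, lines are too short to be mixed. When $q\ge5$, each line has at most two or at least $q-1$ green points. Thus the coloring is critical.

Conversely, take a critical coloring with $|G|<|R|$. Then $G$ is connected and spanning, and $|G|\le q(q+1)/2$. This finishes the proof when $q\le4$, so let $q\ge5$. If there is no green line, then $P|G\cong U_{3,n}$ with $n\ge4$.

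Suppose that there is exactly one green line $L$. As $G$ is connected and spanning, $|G-L|\ge2$. The line through two points of $G-L$ has no third green point, so it meets $L$ in a red point. Three points of $G-L$ would therefore be non-collinear and would give three distinct red points on $L$. Hence $|G-L|=2$, and $P|G$ is the $2$-sum of $U_{2,3}$ with $U_{2,q}$ or $U_{2,q+1}$. This is a $q$-necklace.

Finally, suppose that there are at least two green lines. By Lemma~\ref{sporadic}, we may assume that two green lines cover $G$. Then $P|G$ is one of the $2$-sums in (e) if these lines meet in a red point, and is one of the parallel connections in (e) otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The induced-restriction-minimal non-$GF(q)$-comatroids are the color classes of the critical colorings. Thus the first assertion follows from Propositions~\ref{binary}, \ref{high}, and~\ref{low}.

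For the second, let $M=P|G$ and $M^c=P|R$. If a flat of $M$ or $M^c$ is in $\N_q$, then its span is mixed. So, by Theorem~\ref{equiv}, $M$ is not a $GF(q)$-comatroid. Conversely, if $M$ is not a $GF(q)$-comatroid, then there is a minimal mixed flat $F$. The coloring of $F$ is critical, so $P|(G\cap F)$ or $P|(R\cap F)$ is in $\N_q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{minors}]
By Proposition~\ref{contract} and Theorem~\ref{main}, we need to decide, for each $N$ in $\N_q$, whether all simplified single-element contractions of $N$ are $GF(q)$-comatroids, and to do the same for $N^c$. The least rank of a member of $\N_q$ is four for $q=2$, three for $q\in\{3,4\}$, and two for $q\ge5$. If $N$ has this least rank, then both $N$ and $N^c$ are induced-minor-minimal. Now assume that $N$ has larger rank.

Color $N$ red and $N^c$ green, and let $e$ be a green point. We claim that at most two lines through $e$ have $q$ red points. When $q=2$, three such lines would give three $4$-circuits of $N$, whereas $N$ has at most two. When $q\ge3$ and $r(N)\ge4$, two such lines would span a proper red flat of rank three, and there is none. When $q\ge5$ and $r(N)=3$, the matroid $N$ has at most two lines with $q$ or more points. This proves the claim. So the coloring of $P/e$ in the proof of Proposition~\ref{contract} has at most two red points, and hence it has no mixed flat. Therefore $N^c$ is induced-minor-minimal.

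It remains to consider $N$. For $q=2$, a circuit with at least six elements contracts to a circuit in $\N_2$, and $P(U_{3,4},U_{3,4})$ contracts to $P(U_{3,4},U_{2,3})$, which is also in $\N_2$. Let $q\ge3$ and $r(N)\ge4$. If $N$ is uniform, then each single-element contraction of it is in $\N_q$. If $N$ is a $q$-necklace other than a circuit, then contracting an element of one of the attached lines and simplifying gives a $q$-necklace. So $N$ is not induced-minor-minimal in these cases.

Finally, let $q\ge5$ and $r(N)=3$. Then $\si(N/e)\cong U_{2,d}$, where $d$ is the number of lines of $N$ through $e$. This fails to be a $GF(q)$-comatroid exactly when $3\le d\le q-2$. For $U_{3,n}$, we have $d=n-1$, so this matroid is induced-minor-minimal exactly when $n\ge q$. Each rank-$3$ $q$-necklace has an element with $d=3$. For the matroids in (e), every element has $d=2$ or $d\ge q-1$. For $Y_9$, we have $d\in\{4,6\}$; and, for $Y_{10}$, we have $d=5$. This gives the stated list.
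\end{proof}

\begin{thebibliography}{9}

\bibitem{ball} S.~Ball, On sets of vectors of a finite vector space in which every subset of basis size is a basis, \emph{J. Eur. Math. Soc.} \textbf{14} (2012), 733--748.

\bibitem{bry} T.~H.~Brylawski, Intersection theory for embeddings of matroids into uniform geometries, \emph{Stud. Appl. Math.} \textbf{61} (1979), 211--244.

\bibitem{bush} K.~A.~Bush, Orthogonal arrays of index unity, \emph{Ann. Math. Statist.} \textbf{23} (1952), 426--434.

\bibitem{ch} B.~Chen and J.~Huang, On the MDS conjecture in even characteristic, preprint (2026), arXiv:2610.28208.

\bibitem{cls} D.~G.~Corneil, H.~Lerchs, and L.~Stewart Burlingham, Complement reducible graphs, \emph{Discrete Appl. Math.} \textbf{3} (1981), 163--174.

\bibitem{crapo} H.~H.~Crapo, A higher invariant for matroids, \emph{J. Combin. Theory} \textbf{2} (1967), 406--417.

\bibitem{mo} M.~Mizell and J.~Oxley, Matroids arising from nested sequences of flats in projective and affine geometries, arXiv:2307.02423.

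\bibitem{oxley} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{os} J.~Oxley and J.~Singh, The smallest classes of binary and ternary matroids closed under direct sums and complements, \emph{SIAM J. Discrete Math.} \textbf{36} (2022), 2051--2072. Result numbers refer to arXiv:2110.09636.

\end{thebibliography}

\end{document}
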